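\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\arsinh}{arsinh}
\newcommand{\Sth}{S^{\rm th}}

\begin{document}
\title{Periodically driven coherent conductors:\\ the optimal thermodynamic uncertainty relation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The least entropy production compatible with a given particle current and a given noise is determined for independent electrons in a periodically driven mesoscopic conductor. The driving, the biases and the magnetic fields are arbitrary. The answer depends on the driving only through the ratio of the energy quantum to the temperature. This settles a question of Brandner and Saito and, in the static case, gives the optimal form of their relation without time reversal symmetry. As consequences we obtain an explicit uncertainty relation and the exact entropy cost of a noiseless current. The method also gives the optimal bound on the cumulant generating function.
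\end{abstract}

\section{Introduction}

Thermodynamic uncertainty relations say that a current cannot be made precise without producing entropy. For stationary Markov jump processes the mean $J$ and the noise $S$ (the variance per unit time) of any current obey $\sigma S\geq 2J^2$, where $\sigma$ is the entropy production rate \cite{BaS}, \cite{GHPE}. Here and below $\hbar=k_B=1$. Electrons in a coherent conductor can violate this inequality by an arbitrary factor \cite{BHS}. For the particle current into any one reservoir of a time independent conductor, Brandner and Saito \cite{BS1} proved instead
\begin{equation}\label{BS}
\sigma\geq \psi\,|J|\arsinh\frac{|J|}{S}.
\end{equation}
With time reversal symmetry $\psi=2$ and the bound is sharp. Without it they obtained $\psi\simeq0.85$. In the symmetric case they extended the bound to large deviations \cite{BS2}. Heat currents and superconducting contacts have since been treated in \cite{H}, \cite{VL}, \cite{TS}.

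The most precise sources of current, however, are periodically driven. Whether the approach leading to (\ref{BS}) can be adapted to driven conductors is left open at the end of \cite{BS1}; a related question is raised in \cite{Br}. There is an obstruction. The optimal pumps of Avron, Elgart, Graf and Sadun \cite{AEGS} are noiseless, and their dissipation per electron goes to zero with the frequency $\omega$. So $J$ and $S$ alone cannot bound $\sigma$ from below.

The known bounds for driven systems accordingly use more information. For classical processes one can use the derivative of the current with respect to the frequency \cite{KS}. For coherent conductors, Potanina, Flindt, Moskalets and Brandner \cite{PFMB} proved an uncertainty relation in which further quantities appear beside $J$, $S$ and $\sigma$. Blasi, L\'opez, Moskalets and Ryu \cite{BLMR} bound the noise from below by thermoelectric response coefficients, with no reference to $\sigma$. Upper bounds on the noise are given in \cite{TBS}.

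We show here that one extra number is enough, namely $w=\beta\omega$, where $\beta$ is the inverse temperature of the reservoir in which the current is measured. We find the {\em best possible} function $\Psi_w$ for which
\begin{equation}\label{main}
\sigma\geq |J|\,\Psi_w\Big(\frac{S}{|J|}\Big)
\end{equation}
holds for all conductors driven at frequency $\omega$. It is the convex envelope of an explicit two-parameter family of points. From (\ref{main}) we derive
\begin{equation}\label{explicit}
\frac{S}{|J|}+\frac{2}{\beta\omega}\;\geq\;\frac{1}{e^{\sigma/|J|}-1},
\end{equation}
where the constant $2$ cannot be lowered. The least entropy cost per electron of a noiseless current turns out to be close to $w/2$ for slow driving and to $\ln w+1$ for fast driving. The value $w=\infty$ describes static conductors. There (\ref{main}) is the optimal form of (\ref{BS}) without time reversal symmetry, and it replaces $0.85$ by $1$ in the limits of small and of large noise. The corresponding bound on the cumulant generating function needs neither the symmetry nor the time independence assumed in \cite{BS2}.

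The starting point is the argument by which Nenciu \cite{N} proved strict positivity of the entropy production without time reversal symmetry. By unitarity, any difference $u_i-u_j$ averages to zero against the transition probabilities, and a suitable convex $u$ makes every term of $\sigma$ nonnegative. Driving creates a new difficulty: an electron can be reflected into its own lead with a different energy, and such processes contribute to the current with no thermal noise. We control them by a second function $u$, the least cost of reaching a given energy by steps which are multiples of $\omega$.

Section 2 describes the model and reduces its fluctuations to transition probabilities. In Section 3 we prove (\ref{main}) and its optimality. Section 4 contains the extensions and the proof of (\ref{explicit}). We consider only independent electrons and normal leads and, as in \cite{BS1}, \cite{BS2}, we identify a conductor with its scattering matrix.

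\section{Driven conductors and their scattering theory}

The sample is connected to finitely many reservoirs, labeled by $\alpha$, with inverse temperatures $\beta_\alpha\in(0,\infty)$ and chemical potentials $\mu_\alpha$. Each lead has finitely many channels, and each channel is open on a set of energies bounded from below. Scattering changes the energy by multiples of $\omega$. For a quasienergy $\epsilon\in[0,\omega)$ we call {\em mode} a channel together with an energy $E\in\epsilon+\omega\mathbb Z$ at which it is open. A {\em conductor} is a measurable family of unitary operators $U(\epsilon)$ on the $\ell^2$ space over the modes, the Floquet scattering matrix \cite{MB1}, \cite{Br}. Static conductors are included by the convention $\omega=\infty$: then $\epsilon$ runs over $\mathbb R$ and all modes have energy $\epsilon$.

For a mode $i$ of lead $\alpha$ with energy $E_i$ let $x_i=\beta_\alpha(E_i-\mu_\alpha)$. Put
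\[
f(x)=\frac1{1+e^x},\qquad g(x)=-f'(x)=f(x)(1-f(x)),
\]
and let $F$ be the diagonal matrix with entries $f_i=f(x_i)$. The $x_i$ are bounded below, and $\int d\epsilon\sum_i(1+|x_i|)f_i<\infty$. The transition probabilities $T_{ij}=|U_{ij}|^2$, from $j$ to $i$, have all row and column sums equal to one. Hence
\begin{equation}\label{sumrule}
\sum_{i,j}T_{ij}(u_i-u_j)=0\quad\text{whenever } |u_i|\leq Cf_i \text{ for all } i.
\end{equation}
We abbreviate
\[
\langle h_{ij}\rangle=\int\frac{d\epsilon}{2\pi}\sum_{i,j}T_{ij}h_{ij}.
\]

Fix a reservoir $\alpha$. Let $a_i=1$ if $i$ belongs to lead $\alpha$ and $a_i=0$ otherwise. Let $\Pi$ be the diagonal projection with entries $a_i$, and $Q=U^*\Pi U$. The particle current into $\alpha$, its noise and its cumulant generating function are \cite{MB1}, \cite{MB2}, \cite{IL}
\begin{align}
J&=\int\frac{d\epsilon}{2\pi}\Tr F(Q-\Pi)=\langle(a_i-a_j)f_j\rangle,\label{J}\\
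S&=\int\frac{d\epsilon}{2\pi}\Tr F(Q-\Pi)(1-F)(Q-\Pi),\label{S}\\
\chi(s)&=\int\frac{d\epsilon}{2\pi}\ln\det\big(1-F+Fe^{-s\Pi}e^{sQ}\big),\qquad s\in\mathbb R.\label{chi}
\end{align}
The entropy production is the sum of the heat currents into the reservoirs, each multiplied by the inverse temperature:
\begin{equation}\label{sigma}
\sigma=\langle(x_i-x_j)f_j\rangle .
\end{equation}
We take (\ref{J})--(\ref{sigma}) as the definition of the model.

Let $\Lambda(x)=\ln(1+e^{-x})$, so that $\Lambda'=-f$ and $\Lambda''=g$, and let
\begin{equation}\label{d}
d(x,y)=\Lambda(y)-\Lambda(x)+(y-x)f(x)=\int_x^y(y-t)g(t)\,dt\geq0 .
\end{equation}
Applying (\ref{sumrule}) to $u_i=\Lambda(x_i)$ gives $\sigma=\langle d(x_j,x_i)\rangle$. This is the concavity argument of \cite{N}; for driven conductors see \cite{PFMB}, \cite{Br}. Sorting the terms by the lead of the outgoing mode, we get
\begin{equation}\label{partial}
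\sigma=\sum_\alpha\sigma_\alpha,\qquad \sigma_\alpha=\langle a_i\,d(x_j,x_i)\rangle\geq0 .
\end{equation}

Unlike $J$ and $\sigma$, the fluctuations depend on the phases of $U$. The next lemma removes this dependence. It adapts the thermal noise estimate of \cite{BS1} and the use of Jensen's inequality in \cite{BS2}. Put
\[
k_s(x)=\ln\big(1-f(x)+f(x)e^s\big)-sf(x).
\]
Then $0\leq k_s\leq(e^s-1-s)f$ and $k_s(-x)=k_{-s}(x)$.

\begin{lemma}\label{fluct}
For every conductor,
\begin{equation}\label{thermal}
S\geq\Sth:=\langle(a_i-a_j)^2g(x_j)\rangle,\qquad
\chi(s)-sJ\geq\langle k_{s(a_i-a_j)}(x_j)\rangle .
\end{equation}
Both are equalities if every $U(\epsilon)$ is a permutation matrix.
\end{lemma}

{\em Proof.} Let $B=Q-\Pi$. Since $|B_{jl}|=|B_{lj}|$,
\[
\Tr FB(1-F)B=\sum_{j,l}|B_{jl}|^2\Big(g(x_j)+\tfrac12(f_j-f_l)^2\Big).
\]
Also $\sum_l|B_{jl}|^2=\|(\Pi-a_j)Ue_j\|^2=\sum_iT_{ij}(a_i-a_j)^2$, where $e_j$ is the basis vector of mode $j$. This gives the first inequality.

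For the second, let $c=e^s-1$, $D=1-F+Fe^{-s\Pi}$ and $W=D^{-1}Fe^{-s\Pi}$. The operator $W$ is diagonal and of trace class, with entries in $(0,1)$. As $e^{sQ}=1+cQ$, the determinant in (\ref{chi}) equals $\det D\,\det(1+cQWQ)$. Choose an eigenbasis of $QWQ$ in the range of $Q$. Concavity of the logarithm, applied to each basis vector, gives
\[
\ln\det(1+cQWQ)\geq\Tr Q\ln(1+cW)=\sum_{i,j}T_{ij}a_i\ln(1+cW_{jj}).
\]
Adding $\ln\det D=\sum_{i,j}T_{ij}\ln D_{jj}$ turns the right side into
\[
\sum_{i,j}T_{ij}\ln\big(1-f_j+f_je^{s(a_i-a_j)}\big).
\]
Now integrate over $\epsilon$ and subtract $sJ$. For a permutation matrix $Q$ is diagonal and both estimates are exact. \qed

\section{The optimal uncertainty relation}

Let $w=\beta_\alpha\omega\in(0,\infty]$. Denote by $\{t\}_w\in[0,w)$ the remainder of $t$ modulo $w$, with $\{t\}_\infty=t$ for $t\geq0$. For $x<y$ define
\begin{equation}\label{cw}
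n(x,y)=f(x)-f(y),\qquad c_w(x,y)=\int_x^y\{y-t\}_w\,g(t)\,dt .
\end{equation}
The {\em ladder} from $x$ to $y$ is the sequence $x=y_0<y_1<\dots<y_m=y$ in which the first step has length at most $w$ and all other steps have length $w$. By (\ref{d}), along the ladder
\begin{equation}\label{ladder}
c_w(x,y)=\sum_{l=1}^md(y_{l-1},y_l).
\end{equation}
We call a pair $\lambda,\nu\geq0$ {\em admissible} if
\begin{equation}\label{adm}
c_w(x,y)+\nu\big(g(x)+g(y)\big)\geq\lambda\,n(x,y)\quad\text{for all }x<y,
\end{equation}
and we set
\begin{equation}\label{Psi}
\Psi_w(\varphi)=\sup\{\lambda-\nu\varphi:\ (\lambda,\nu)\text{ admissible}\},\qquad\varphi\geq0 .
\end{equation}
This function is convex and nonincreasing, and its graph lies below the points
\begin{equation}\label{points}
P(x,y)=\Big(\frac{g(x)+g(y)}{n(x,y)},\ \frac{c_w(x,y)}{n(x,y)}\Big),\qquad x<y .
\end{equation}
Our main result is the following.

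\begin{theorem}\label{thm}
{\rm (a)} For every conductor and every reservoir $\alpha$ with $J\neq0$,
\begin{equation}\label{tur}
\sigma\geq\sigma_\alpha\geq|J|\,\Psi_w\Big(\frac{\Sth}{|J|}\Big)\geq|J|\,\Psi_w\Big(\frac{S}{|J|}\Big).
\end{equation}
{\rm (b)} Let $\beta_\alpha$, $\mu_\alpha$ and $\omega$ be given. For all $\varphi>0$ and $\delta>0$ there is a conductor, with all reservoirs at the same temperature, such that
\[
J>0,\qquad S=\varphi J,\qquad\sigma\leq(\Psi_w(\varphi)+\delta)J .
\]
\end{theorem}

Part (a) follows from (\ref{partial}), Lemma \ref{fluct} and the next lemma, taken with $h_\pm=g$ and with $\eta$ the sign of $J$; note that $g$ is even. The general form is needed in Section 4.

\begin{lemma}\label{pot}
Let $h_\pm$ be continuous with $0\leq h_\pm\leq Cf$, let $\eta=\pm1$ and let $\lambda,\nu\geq0$. Suppose that
\begin{equation}\label{hyp}
c_w(x,y)+\nu\big(h_+(\eta x)+h_-(\eta y)\big)\geq\lambda\,n(x,y)\quad\text{for all }x<y .
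\end{equation}
Then $\sigma_\alpha+\nu\langle h_{ij}\rangle\geq\lambda\eta J$, where
\[
h_{ij}=a_i(1-a_j)h_+(x_j)+a_j(1-a_i)h_-(x_j).
\]
\end{lemma}

{\em Proof.} Call $(y_0,\dots,y_m)$, with $m\geq1$, a {\em chain} if $y_1,\dots,y_m$ are congruent modulo $w$ (equal, if $w=\infty$). A chain need not be monotone, and $y_0$ is arbitrary. We first show that every chain satisfies
\begin{equation}\label{chain}
\sum_{l=1}^md(y_{l-1},y_l)+\nu\big(h_+(y_0)+h_-(y_m)\big)\geq\lambda\eta\big(f(y_0)-f(y_m)\big).
\end{equation}
Let $\eta=1$. If $y_0\geq y_m$, the right side is not positive and there is nothing to prove. If $y_0<y_m$, then for each $t\in(y_0,y_m)$ some step has $y_{l-1}<t\leq y_l$. Since $y_l$ is congruent to $y_m$, we have $y_l-t\geq\{y_m-t\}_w$ for that step. By (\ref{d}) the sum in (\ref{chain}) is therefore at least $c_w(y_0,y_m)$, and (\ref{hyp}) applies. For $\eta=-1$ use the same argument on the chain $(-y_0,\dots,-y_m)$, together with $d(-x,-y)=d(x,y)$ and $f(-x)=1-f(x)$.

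Now define a potential by optimizing over chains, as one does for cyclically monotone sets \cite{R}:
\[
u(y)=\inf\Big\{\sum_{l=1}^md(y_{l-1},y_l)+\nu h_+(y_0)-\lambda\eta f(y_0):\ \text{chains with }y_m=y\Big\}.
\]
By (\ref{chain}), and by using the chain $(y,y)$,
\begin{equation}\label{ubound}
-\nu h_-(y)-\lambda\eta f(y)\leq u(y)\leq\nu h_+(y)-\lambda\eta f(y).
\end{equation}
So $u_i=a_iu(x_i)$ satisfies $|u_i|\leq C'f_i$. We claim that for any two modes with the same quasienergy
\begin{equation}\label{edge}
a_i\,d(x_j,x_i)+\nu h_{ij}-\lambda\eta(a_i-a_j)f_j\geq u_i-u_j .
\end{equation}
There are four cases.
\begin{itemize}
\item If $a_i=a_j=0$, both sides vanish.
\item If $a_i=1$ and $a_j=0$, use the chain $(x_j,x_i)$ in the definition of $u(x_i)$.
\item If $a_i=0$ and $a_j=1$, (\ref{edge}) is the left inequality in (\ref{ubound}).
\item If $a_i=a_j=1$, then $x_i$ and $x_j$ are congruent modulo $w$. Every chain ending at $x_j$ can thus be continued to $x_i$, whence $u(x_i)\leq u(x_j)+d(x_j,x_i)$.
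\end{itemize}
Multiply (\ref{edge}) by $T_{ij}$ and sum over $i$ and $j$. The right side gives zero by (\ref{sumrule}). Integration over $\epsilon$ completes the proof. \qed

\medskip
{\em Proof of Theorem \ref{thm}(b).} Let $\mathcal P$ be the convex hull of the points (\ref{points}), and for $\varphi>0$ let
\[
\Phi(\varphi)=\inf\{P_2:\ (P_1,P_2)\in\mathcal P,\ P_1\leq\varphi\}.
\]
The first coordinate of $P(-y,y)$ tends to zero as $y\to\infty$. So $\Phi$ is finite on $(0,\infty)$. It is also nonnegative, nonincreasing and convex, hence continuous. Its supporting line at $\varphi$ has the form $z\mapsto\lambda-\nu z$ with $\lambda,\nu\geq0$. This line lies below all the points (\ref{points}), so $(\lambda,\nu)$ is admissible and $\Phi(\varphi)\leq\Psi_w(\varphi)$. By continuity, $\mathcal P$ contains a point with
\begin{equation}\label{target}
P_1<\varphi,\qquad P_2<\Psi_w(\varphi)+\delta .
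\end{equation}

We show next that every point of $\mathcal P$ is a limit of pairs $(S/J,\sigma/J)$ with $J>0$. Consider first a single $P(x,y)$, with ladder $y_0,\dots,y_m$. Give lead $\alpha$ channels $1,\dots,m$ and put $E_l=\mu_\alpha+y_l/\beta_\alpha$ for $1\leq l\leq m$. These energies are congruent modulo $\omega$. Add reservoirs with single channels $0',1',\dots,R'$ and inverse temperature $\beta_\alpha$. Choose the chemical potential of channel $\gamma'$ so that its mode at energy $E_m$ has $x$-value
\[
z_\gamma=y-\frac{\gamma}{R}(y-x).
\]
All channels are taken open above a common, sufficiently low threshold. Let $0<\Delta<\omega$. For each $\xi\in[0,\Delta]$ let $U$ perform the cyclic permutation
\begin{multline*}
(1,E_1+\xi)\to(2,E_2+\xi)\to\dots\to(m,E_m+\xi)\\
\to(0',E_m+\xi)\to\dots\to(R',E_m+\xi)\to(1,E_1+\xi),
\end{multline*}
and let it fix all other modes. Physically this is a chiral loop with an ideal band-pass filter before each channel, and with phases winding linearly in time on some of its links. (A chiral model with many reservoirs was used for classical particles in \cite{BHS}.)

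At $\xi=0$ the cycle enters lead $\alpha$ from $z_R=x$, climbs the ladder, and leaves from $y$ to $z_0=y$. By (\ref{J}), (\ref{partial}), (\ref{ladder}) and the equality case of Lemma \ref{fluct}, as $\Delta\to0$,
\[
\frac{2\pi}{\Delta}(J,S,\sigma)\longrightarrow\Big(n(x,y),\ g(x)+g(y),\ c_w(x,y)+\sum_{\gamma=1}^Rd(z_{\gamma-1},z_\gamma)\Big).
\]
Since $g\leq1/4$, the last sum is at most $(y-x)^2/(8R)$. So $P(x,y)$ is a limit of the required kind.

For a finite convex combination $\sum_b t_bP(x^{(b)},y^{(b)})$, use one such cycle for each $b$, on separate channels and separate auxiliary reservoirs, with width $\Delta t_b/n(x^{(b)},y^{(b)})$. The contributions to $J$, $S$ and $\sigma$ add, and the same limits give the convex combination.

By (\ref{target}) we now have a conductor with $J>0$, $S<\varphi J$ and $\sigma\leq(\Psi_w(\varphi)+\delta)J$. Finally add a reservoir with parameters $\beta_\alpha,\mu_\alpha$, and connect it to $\alpha$ by new channels which transmit perfectly in some energy window. This changes neither $J$ nor $\sigma$. By the choice of the window and of the number of channels it raises $S$ by any prescribed amount. \qed

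\section{Generalizations and an explicit lower bound on the entropy production}

We begin with four complements to Theorem \ref{thm}.

\medskip
i. {\em Several currents.} Since (\ref{tur}) bounds each $\sigma_\alpha$, the bounds can be added. Writing $J_\alpha$ and $S_\alpha$ for the current and the noise of reservoir $\alpha$,
\begin{equation}\label{sum}
\sigma\geq\sum_{\alpha:\,J_\alpha\neq0}|J_\alpha|\,\Psi_{\beta_\alpha\omega}\Big(\frac{S_\alpha}{|J_\alpha|}\Big).
\end{equation}
For two reservoirs $J_1=-J_2$ and $S_1=S_2$. At equal temperatures (\ref{sum}) then doubles the right side of (\ref{main}). We do not claim that (\ref{sum}) is optimal for a prescribed set of reservoirs.

\medskip
ii. {\em Full counting statistics.} For $s\neq0$ define $\Psi_{w,s}$ by (\ref{adm}) and (\ref{Psi}), with $k_s(x)+k_{-s}(y)$ in place of $g(x)+g(y)$. Lemma \ref{fluct} and Lemma \ref{pot} with $h_\pm=k_{\pm s}$ give, for $J\neq0$ with sign $\eta$,
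\begin{equation}\label{fcs}
\sigma\geq|J|\,\Psi_{w,\eta s}\Big(\frac{\chi(s)-sJ}{|J|}\Big).
\end{equation}
This is optimal for each $s$, in the sense of Theorem \ref{thm}(b). Indeed, the proof of (b) used only three facts about $S$: its bound in Lemma \ref{fluct} is exact for permutations, the first coordinate of $P(-y,y)$ tends to zero, and an unbiased channel increases it. All three hold for $\chi(s)-sJ$.

\medskip
iii. {\em Symmetric driving.} If $T_{ij}=T_{ji}$, the proof in \cite{BS1} carries over and (\ref{BS}) holds with $\psi=2$ at every frequency. To see this, note that
\begin{equation}\label{sinh}
f(x)-f(y)=2\sqrt{g(x)g(y)}\,\sinh\frac{y-x}{2}.
\end{equation}
A pair of modes with $a_i=1$, $a_j=0$ contributes, with weight $T_{ij}$, the amount $n=f_j-f_i$ to $J$ and $G=g(x_i)+g(x_j)$ to $\Sth$. It contributes $(x_i-x_j)n$ to $\sigma$, which by (\ref{sinh}) is at least $2n\arsinh(n/G)$. Jensen's inequality for the convex function $z\arsinh z$ gives the claim. So the frequency matters only when time reversal symmetry is broken.

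\medskip
iv. {\em The cost of a noiseless current.} For $w<\infty$ we have $\Psi_w(0)=\kappa(w)$, where
\begin{equation}\label{kappa}
\kappa(w)=\min_y\int_{\mathbb R}\{y-t\}_w\,g(t)\,dt
=\frac w2-\max_y\sum_{l=1}^\infty\frac{2\pi\sin(2\pi ly/w)}{\sinh(2\pi^2l/w)} .
\end{equation}
The second form follows from the Fourier series of $\{\cdot\}_w$ and from $\int e^{ikt}g(t)\,dt=\pi k/\sinh\pi k$.

To prove the claim, let $x\to-\infty$ in (\ref{adm}), and let $y\to\infty$ through the minimizers in (\ref{kappa}). This gives $\lambda\leq\kappa(w)$ for every admissible pair. Conversely, let $0\leq\lambda<\kappa(w)$ and choose $M$ with $\kappa(w)-2wf(M)\geq\lambda$. If $x\leq-M$ and $y\geq M$, then $c_w(x,y)\geq\lambda\geq\lambda n(x,y)$. Otherwise $n(x,y)\leq(1+e^M)(g(x)+g(y))$. So $(\lambda,\lambda(1+e^M))$ is admissible, which proves the claim. It also shows that $\Psi_w$ is continuous at $0$.

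Averaging over $y$ in (\ref{kappa}) gives $\kappa(w)\leq w/2$. Moreover
\begin{equation}\label{asym}
\kappa(w)=\frac w2-O(e^{-2\pi^2/w})\quad(w\to0),\qquad
\kappa(w)=\ln w+1+o(1)\quad(w\to\infty).
\end{equation}
The first formula is read off from the series. For the second, write $\{y-t\}_w=y-t+w\lceil(t-y)/w\rceil$. For $|y|\leq w/2$ the integral in (\ref{kappa}) is then $y+wf(y)+O(we^{-w/2})$. The function $y+wf(y)$ is concave on $[-w/2,0]$, with values $w/2+o(1)$ at both ends. It is convex on $[0,w/2]$, with its minimum at $y=\ln w+o(1)$. This proves (\ref{asym}).

In particular, by i., a slowly driven noiseless source between two reservoirs at the same temperature dissipates at least one quantum $\omega$ per electron, up to an exponentially small correction. This holds for every bias and every number of channels.

\medskip
We turn to the explicit form of the uncertainty relation.

\begin{corollary}\label{cor}
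For all $w\in(0,\infty]$ and $\varphi>0$,
\begin{equation}\label{two}
\ln\Big(1+\frac1{\varphi+2/w}\Big)\leq\Psi_w(\varphi)\leq\min\Big\{\arsinh\frac1\varphi,\ \frac w2\Big\}.
\end{equation}
Every conductor with $J\neq0$ satisfies (\ref{explicit}), even with $\Sth$ in place of $S$. The constant $2$ in (\ref{explicit}) cannot be replaced by a smaller one.
\end{corollary}

{\em Proof.} The point $P(-y,y)$ has first coordinate $1/\sinh y$. Its second coordinate is at most $d(-y,y)/n(-y,y)=y$. Together with $\Psi_w\leq\kappa(w)\leq w/2$ this gives the upper bound. If (\ref{explicit}) held with a constant $C$, Theorem \ref{thm}(b) would give $\ln(1+1/(\varphi+C/w))\leq w/2$ for all $\varphi$ and $w$. Letting $\varphi\to0$ and then $w\to0$ forces $C\geq2$. By Theorem \ref{thm}(a), it remains to prove the lower bound in (\ref{two}), including the value $\varphi=0$.

\medskip
{\em Estimates for one step.} For $x<y$ write
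\[
p=f(x),\quad q=f(y),\quad n=p-q,\quad h=\frac{y-x}2,\quad\theta=1-p-q=\frac{g(x)-g(y)}{n}.
\]
Then $\theta$ has the sign of $x+y$. By (\ref{d}), $\tau=d(x,y)/n$ is the mean of $y-t$ for the probability density $g(t)/n$ on $[x,y]$. We have
\begin{align}
\tau&\geq h&&\text{if }\theta\geq0,\label{ta}\\
\tau&\geq h-h^2/3&&\text{always},\label{tb}\\
\tau&\geq\ln(1+1/z),\quad z=q(2-p-q)/n,&&\text{if }\theta\leq0.\label{tc}
\end{align}
For (\ref{ta}), the midpoint $t_0$ is nonnegative, so $g(t_0-t)\geq g(t_0+t)$ for $t\geq0$ and the mean of $t$ is at most $t_0$. For (\ref{tb}), the function $g(t)e^{-t}=f(t)^2$ is decreasing. Hence the mean of $t-t_0$ is at most its mean for the density proportional to $e^t$, which is $h\coth h-1\leq h^2/3$. For (\ref{tc}), note that $f(t)$ is uniformly distributed on $[q,p]$, and that $t=\ln((1-f)/f)$. The midpoint $\bar f=(p+q)/2$ is at least $1/2$, so for $0\leq\zeta\leq n/2$
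\[
\ln\frac{(1-\bar f)^2-\zeta^2}{\bar f^2-\zeta^2}\leq2\ln\frac{1-\bar f}{\bar f}.
\]
Pairing the values $\bar f\pm\zeta$ shows that the mean of $t$ is at most $\ln((1-\bar f)/\bar f)$. Thus $\tau\geq\ln\frac{(1-q)\bar f}{q(1-\bar f)}$, which is (\ref{tc}).

By (\ref{sinh}), $n/(g(x)+g(y))\leq\sinh h\leq e^h-1$. Also $q(2-p-q)\leq g(x)+g(y)$. So (\ref{ta}) and (\ref{tc}) give, for every step,
\begin{equation}\label{static}
\tau\geq\ln\Big(1+\frac{n}{g(x)+g(y)}\Big).
\end{equation}

\medskip
{\em A criterion for admissibility.} Put $v=w/2$. A pair $\lambda,\nu\geq0$ is admissible if
\begin{itemize}
\item[(A)] $\tau\geq\lambda-\nu(g(x)+g(y))/n$ for every step, and
\item[(B)] $\tau\geq\lambda+\nu\theta$ for every step with $h=v$.
\end{itemize}
Indeed, multiply by $n$, and use (A) for the first step of a ladder and (B) for the others. The terms $\nu n\theta=\nu(g(y_{l-1})-g(y_l))$ telescope, and the sum is (\ref{adm}).

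For $r>0$ let $\nu_r=r^2/(1+r)$ and $\lambda_r=\ln(1+r)+r/(1+r)$. By convexity,
\begin{equation}\label{tangent}
\ln(1+1/z)\geq\lambda_r-\nu_rz\quad\text{for }z>0,\text{ with equality at }z=1/r .
\end{equation}
By (\ref{static}), the pair $(\lambda_r,\nu_r)$ satisfies (A). For $w=\infty$ condition (B) is empty, and optimizing over $r$ proves the lower bound.

\medskip
{\em Choice of the pair for $w<\infty$.} Set
\[
r=\frac1{\varphi+1/v},\quad b=\frac{2v}3,\quad\rho=\min\{r,b\},\quad\lambda=\lambda_r-\frac{\nu_r}v,\quad\nu=\nu_\rho .
\]
Since $\nu\leq\nu_r$, we have $\lambda-\nu\varphi\geq\lambda-\nu_r\varphi=\ln(1+r)$. So $\lambda>0$, and it is enough to verify (A) and (B). By (\ref{tangent}) with $z=1/v$ we have $\lambda\leq\ln(1+v)$. Jensen's inequality with the weight $t\,dt$ gives
\begin{equation}\label{e1}
v-\ln(1+v)=\int_0^v\frac{t\,dt}{1+t}\geq\frac{v^2}{2(1+b)}\geq\nu_b\geq\nu .
\end{equation}
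Concavity of the logarithm gives
\[
\ln(1+v)\leq\ln(1+b)+\frac{v-b}{1+b}=\lambda_b-\frac{3\nu_b}{4v}.
\]
Hence, whether $\rho=r$ or $\rho=b$,
\begin{equation}\label{e2}
\lambda\leq\lambda_\rho-\frac{3\nu}{4v}.
\end{equation}
In particular $\lambda\leq\lambda_\rho$, and (A) holds. For (B), consider a step with $h=v$.

If $\theta\geq0$, then (\ref{ta}) and (\ref{e1}) give $\tau\geq v\geq\ln(1+v)+\nu\geq\lambda+\nu\theta$.

If $\theta\leq0$ and $v\leq3/4$, then $b\leq1/2$. So (\ref{tb}) and (\ref{e1}) give $\tau\geq v-v^2/3\geq\ln(1+v)\geq\lambda+\nu\theta$.

If $\theta\leq0$ and $v>3/4$, we use (\ref{tc}). Here $q(1-p)=n/(e^{2v}-1)$, so that $z=q+2/(e^{2v}-1)$. Also $x\leq-v$, so $1-p\leq1/(e^v+1)$. Therefore
\[
z+\theta=\frac2{e^{2v}-1}+1-p\leq\frac1{e^v-1}\leq\frac1{v(1+v/2)}\leq\frac3{4v}.
\]
By (\ref{tc}), (\ref{tangent}) and (\ref{e2}), $\tau\geq\lambda_\rho-\nu z\geq\lambda+\nu\theta$. This proves (B) and the corollary. \qed

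\medskip
For $w=\infty$ the ratio of the two bounds in (\ref{two}) tends to one as $\varphi\to0$ and as $\varphi\to\infty$. This is the statement about the factor $0.85$ made in the introduction.

The corollary also gives an explicit form of the large deviation bound. We have $\partial_s^2k_s(x)=g(x-s)\geq e^{-|s|}g(x)$, and $k_s$ vanishes to second order at $s=0$. So $k_{\pm s}\geq(e^{-|s|}-1+|s|)g$. By Lemma \ref{fluct} and Corollary \ref{cor}, every conductor with $J\neq0$ satisfies, for all real $s$,
\[
\chi(s)\geq sJ+\big(e^{-|s|}-1+|s|\big)\,|J|\,\Big(\frac1{e^{\sigma/|J|}-1}-\frac2{\beta_\alpha\omega}\Big).
\]

\end{document}
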